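# How much decoherence does the equivalence principle require?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taking the energy of an apparatus to be also its gravitational charge, we determine how closely gravity can realize a unitary entangling gate between two laboratories. We work in linearized quantum gravity, with the apparatus and its recoil included in conserved sources that obey the dominant energy condition. For laboratories of any shape, separated by a slab of width $g$ and operating for a time $T$, we bound the entangling phase explicitly in terms of the decoherence and the masses. The exponent of the decoherence, $g/cT$, is optimal. For two spherical laboratories of mass $M$ we find the least decoherence compatible with a given phase, up to logarithms. It is a power of $m_P/M$, whose exponent we compute exactly. Backreaction therefore never vanishes, as Torrieri has argued. It need not be comparable to the phase, however, even if the experiment barely outlasts the light-crossing time.

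## I. Introduction

Bronstein noticed in 1936 that the Bohr-Rosenfeld analysis of field measurements does not carry over to gravity [1]. The charge and the mass of an electromagnetic test body can be chosen separately, while a gravitational test body has only its mass. By the equivalence principle we shall mean this fact in its relativistic form: the source of the field is the total stress tensor, apparatus included.

Torrieri [2,3] drew two conclusions from it. The first is that detector backreaction cannot be removed, so gravitational dynamics is never exactly unitary for the system observed. The second is that in the Bose-Marletto-Vedral (BMV) experiment [4] the resulting dephasing is always comparable to the entangling phase. Both rest on order-of-magnitude arguments. We address the quantitative question behind them: given the available space, time and mass, what is the least decoherence with which *any* protocol produces a given phase?

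Several parts of this problem are understood. The phase and the graviton emission of a given protocol can be computed exactly in the linearized theory [5–7]. Emission is small for protocols much slower than light [7,8]. The recoil of the apparatus has to be included in the source, and the record it keeps can be erased on recombination [8,9].

The closest general bound is the Robertson inequality of Sugiyama, Matsumura and Yamamoto, also used by Hidaka, Iso and Shimada [10]. The entangling phase is the sum of two retarded contributions, one for each direction of influence, and that inequality bounds their *difference* by the decoherence. It thus controls one-way protocols, but does not constrain the phase of a mirror-symmetric experiment.

On the classical side, the field of a non-radiating source is known to stay confined near it [11]. Quantitative estimates of the near field from the far field are available at fixed frequency [12]. We know of no earlier determination of the optimal trade-off between phase and decoherence.

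For two balls of radius $a$ and mass $M$, with centres a distance $D$ apart and $cT>D-2a$, we show that the least decoherence at fixed nonzero phase is

$$
N_{\min}=\left(\frac{m_P}{M}\right)^{2\alpha+o(1)},\qquad 
\alpha=\frac{\ln[(2a+cT)/D]}{\ln[D/2a]},\qquad M/m_P\to\infty . \tag{1}
$$

Section II states and proves this result, together with an explicit bound for laboratories of any shape. Section III discusses what they mean for experiments and where the model stops applying.

## II. Backreaction and unitarity

### A. Bronstein's argument and closed laboratories

We set $\hbar=c=1$, use signature $(-+++)$, and write $x=(t,\mathbf x)=(t,\boldsymbol\rho,z)$ and $p=(\omega,\mathbf k)=(\omega,\mathbf q,k_z)$. Fourier transforms are $\hat f(p)=\int e^{ip\cdot x}f\,d^4x$. The measure on the forward light cone is $d\mu=d^3k/[(2\pi)^32|\mathbf k|]$. For symmetric tensors,

$$
\tau\cdot\tau'=\tau^{\mu\nu}\tau'_{\mu\nu}-\tfrac12\,\tau^\mu{}_\mu\,\tau'^\nu{}_\nu .
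$$

Each laboratory $X=A,B$ is a compact region containing a qubit $\sigma_X\in\{0,1\}$ and all the equipment acting on it. As in [5,7], each branch is described by a classical total stress tensor, $\Theta_X+\sigma_X\tau_X$. A *protocol* is a choice of these tensors such that

- in each branch the tensor is conserved and supported in $\mathbb R\times X$;
- $\tau_X$ is smooth and vanishes for $|t|\ge T/2$, so the interferometer opens and closes within a time $T$;
- in each branch the dominant energy condition holds, and the total energy is at most $M_X$.

The field starts in the vacuum, displaced by the classical field of the branch $\sigma=00$. The coupling is linear, so the Magnus expansion terminates [6,7]. Up to a branch-independent factor, the evolution is

$$
U=\sum_\sigma|\sigma\rangle\langle\sigma|\;e^{i(\sigma_A\phi_A+\sigma_B\phi_B+\sigma_A\sigma_B\Phi)}\;\hat W(\sigma_A\xi_A+\sigma_B\xi_B). \tag{2}
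$$

Here $\hat W$ is the graviton displacement operator, the $\phi_X$ are local phases, and

$$
\Phi=2G\iint\tau_A(y)\cdot\tau_B(y')\,\delta\big((y'-y)^2\big),\qquad 
N_X=\|\xi_X\|^2=8\pi G\int d\mu\;\overline{\hat\tau_X}\cdot\hat\tau_X . \tag{3}
$$

The entangling phase $\Phi$ includes the Newtonian interaction. The number $N_X$ counts which-path gravitons: coherences between branches that differ only in $\sigma_X$ are damped by $e^{-N_X/2}$. As $N_A,N_B\to0$, Eq. (2) tends to a unitary controlled-phase gate.

Suppose that the laboratories lie on opposite sides of a slab of width $g$. If $T\le g$ then $\Phi=0$ by causality, so we assume $T>g$. Define

$$
N=\sqrt{N_AN_B},\qquad \Lambda=GM_AM_B\,T^2/g^2 .
$$

**Theorem 1 (any shape).** Every protocol satisfies

$$
|\Phi|\le 14\,N^{g/T}\,(N+163\,\Lambda)^{1-g/T}. \tag{4}
$$

In particular, $\Phi\ne0$ forces $N_A>0$ and $N_B>0$. The exponent $g/T$ cannot be increased, even if the constants are allowed to depend on the laboratories.

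**Theorem 2 (two balls).** Let $A$ and $B$ be balls of radius $a$ with centres at distance $D=2a+g$, and let $M_A=M_B=M$. Put

$$
\beta=\frac{\ln(1+g/2a)}{\ln(1+T/2a)},\qquad \alpha=\frac1\beta-1 .
$$

Every protocol with $N>0$ satisfies

$$
|\Phi|\le C\,\ln^3(e+\Lambda/N)\;N^{\beta}(N+\Lambda)^{1-\beta}, \tag{5}
$$

where $C$ depends only on $a/g$ and $T/g$. Fix $\Phi\neq0$, and let $N_{\min}$ be the infimum of $\max(N_A,N_B)$ over protocols with that phase. For large $\Lambda$,

$$
C^{-1}\Lambda^{-\alpha}(\ln\Lambda)^{-3/\beta}\;\le\; N_{\min}\;\le\; C\,\Lambda^{-\alpha}(\ln\Lambda)^{6+14\alpha}, \tag{6}
$$

where $C$ may now also depend on $\Phi$.

Eq. (6) implies Eq. (1). The quantities $\Phi$, $N_X$ and $\Lambda$ are unchanged if all lengths and times are rescaled at fixed masses, so we set $g=1$ in the proofs. The value of $C$ may change from line to line.

### B. Bronstein's argument and analyticity

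We first reduce the problem to a scalar one. Take the $z$ axis normal to the slab and pointing from $A$ to $B$. For a distance $d$ to be chosen below, define

$$
s(x)=2G\int d^4y\;\tau_A(y)\cdot\tau_B(y+x+d\,\hat{\mathbf z}). \tag{7}
$$

This function is real, smooth and compactly supported in $|t|\le T$, and $\Phi=\int s(x)\,\delta\big((x+d\,\hat{\mathbf z})^2\big)$. The lower bounds use only two further properties:

$$
4\pi\int d\mu\,|\hat s|\le N,\qquad \int|s|\,d^4x\le32\Lambda . \tag{8}
$$

For the first, note that $\hat s(p)=2Ge^{-ik_zd}\,\hat\tau_A(-p)\cdot\hat\tau_B(p)$. On the real cone, the product of conserved tensors is the product of their transverse traceless parts. It is therefore positive semidefinite, and Cauchy-Schwarz applies.

The second is where the equivalence principle enters. Let a stress tensor have energy density $\varepsilon$, momentum density $\mathbf j$ and stress $\Pi$. The dominant energy condition gives $|\mathbf j-\Pi\mathbf n|^2\le(\varepsilon-\mathbf j\cdot\mathbf n)^2$ for every unit vector $\mathbf n$. Averaging over the six directions $\pm\mathbf e_i$ gives $\|\Pi\|^2+2|\mathbf j|^2\le3\varepsilon^2$, where $\|\cdot\|$ is the Euclidean norm of the components. The full tensor thus has norm at most $2\varepsilon$. Applying this to both branches, $\int\|\tau_X\|\,d^4x\le4M_XT$. Lowering indices and reversing the trace preserve the norm, so $|\tau\cdot\tau'|\le\|\tau\|\,\|\tau'\|$, and the bound follows.

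We now make the separation of the laboratories complex:

$$
F(w)=\frac i\pi\int s(x)K_w(x)\,d^4x,\qquad K_w(x)=\frac1{(z+w)^2+\rho^2-t^2}. \tag{9}
$$

Suppose that $z\ge z_0$ on the support of $s$ and that $d>-z_0$. Then $F$ is analytic for $\mathrm{Re}\,w>-z_0$, $\mathrm{Im}\,w>0$, and $\Phi=\mathrm{Re}\,F(d+i0)$.

Integrating the Feynman propagator over $k_z$ gives Weyl's representation

$$
\frac{i}{4\pi^2(Z^2+\rho^2-t^2)}=\int\frac{d\omega\,d^2q}{(2\pi)^3}\,e^{-i\omega t+i\mathbf q\cdot\boldsymbol\rho}\,\frac{e^{-\kappa Z}}{2\kappa}. \tag{10}
$$

Here $\kappa=\sqrt{q^2-\omega^2}$ for $q>|\omega|$, and $\kappa=-i\sqrt{\omega^2-q^2}$ otherwise. As distributions in $(t,\boldsymbol\rho)$, both sides are analytic in the first quadrant of $Z$ and agree on the positive axis, so the identity holds throughout that quadrant.

Separating propagating from evanescent waves gives $F=F_{\rm pr}+E$, with

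$$
\begin{aligned}
F_{\rm pr}(w)&=4\pi i\int_{k_z>0}d\mu\;e^{ik_zw}\left[\hat s(|\mathbf k|,\mathbf k)+\hat s(-|\mathbf k|,\mathbf k)\right],\\
E(w)&=2\pi\int_{|\omega|<q}\frac{d\omega\,d^2q}{(2\pi)^3\kappa}\;\hat s(\omega,\mathbf q,i\kappa)\,e^{-\kappa w}.
\end{aligned} \tag{11}
$$

Integration by parts in $\boldsymbol\rho$ gives $|\hat s(\omega,\mathbf q,i\kappa)|\le C_n(1+q)^{-n}e^{-\kappa z_0}$ for every $n$. Hence $E$ is analytic for $\mathrm{Re}\,w>-z_0$, and it is bounded and continuous up to the boundary. Since $s$ is real, $E$ is real on the real axis. The function $F_{\rm pr}$ is analytic in the upper half plane and continuous on its closure. By Eq. (8),

$$
|F_{\rm pr}(w)|\le N\quad(\mathrm{Im}\,w\ge0),\qquad |\Phi-E(d)|\le N. \tag{12}
$$

It remains to bound $E(d)$. We shall see that the radiation controls $E$ at large separation, while the mass controls it at small separation. The physical separation lies between the two.

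### C. The equivalence principle against unitarity

**Laboratories of any shape.** Take $d=g=1$ and $z_0=0$. We first show that

$$
|E(w)|\le N\qquad\text{for }\mathrm{Re}\,w\ge T. \tag{13}
$$

Fix $\mathbf q\neq0$ and put $\omega=q\cos\vartheta$, $\kappa=q\sin\vartheta$, so that $|d\omega|/\kappa=d\vartheta$. Define $H(\vartheta)=e^{-\kappa T}\hat s(\omega,\mathbf q,i\kappa)$. In the strip $0\le\mathrm{Re}\,\vartheta\le\pi$ one has $|\mathrm{Im}\,\omega|\le\mathrm{Re}\,\kappa$. Therefore $|e^{-i\omega t-\kappa z-\kappa T}|\le1$ on the support of $s$. Integration by parts in $t$ then shows that the analytic function $H$ decays there faster than any power of $|\omega|$.

The Fejér-Riesz inequality [13] states that $\int_{-1}^1|h|\,dx\le\frac12\int_0^{2\pi}|h(e^{i\varphi})|\,d\varphi$ for $h$ in the Hardy space $H^1$ of the disk. Map the disk conformally onto the strip, taking the diameter to $(0,\pi)$. Let $h$ be the pullback of $H$ times the derivative of the map, which is bounded by the decay just shown. We obtain

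$$
\int_0^\pi|H|\,d\vartheta\le\frac12\int_{-\infty}^\infty\big(|H(iy)|+|H(\pi+iy)|\big)\,dy .
$$

On the two edges $(\omega,k_z)=\pm q(\cosh y,-\sinh y)$ lies on the real light cone, $|e^{-\kappa T}|=1$, and $|dy|=dk_z/|\mathbf k|$. Integrating over $\mathbf q$ in Eq. (11) gives $|E(w)|\le4\pi\int d\mu\,|\hat s|$, which proves Eq. (13). If $N=0$, then $E\equiv0$ and $\Phi=0$. We assume $N>0$ from now on.

On the imaginary axis $K_w$ is unbounded, so we use an averaged estimate, obtained by the classical argument for functions of positive real part [13]. Split $s=s_+-s_-$ into its positive and negative parts, and correspondingly $F=F_+-F_-$. In the first quadrant $\mathrm{Im}\,K_w<0$, so $\mathrm{Re}\,F_\pm\ge0$. Thus

$$
V=\sqrt2\,\mathrm{Re}\big(F_+^{1/2}+F_-^{1/2}\big)
$$

is a harmonic majorant of $|F|^{1/2}$. At $w_0=e^{i\pi/4}$ we have $\mathrm{Im}(z+w_0)^2\ge1$, so $|K_{w_0}|\le1$. Eq. (8) then gives $V(w_0)\le2(32\Lambda/\pi)^{1/2}\le\frac12(163\Lambda)^{1/2}$.

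The function $F=F_{\rm pr}+E$ is bounded and continuous on the closed quadrant. The Poisson integral of its boundary values $|F|^{1/2}$ is therefore at most $V$. Mapping the quadrant to a half plane by $w\mapsto w^2$, we get

$$
\int_0^\infty|F(iy)|^{1/2}m(y)\,dy\le\tfrac12(163\Lambda)^{1/2},\qquad m(y)=\frac{2y}{\pi(1+y^4)},\qquad \int_0^\infty m=\tfrac12. \tag{14}
$$

Put $Y=N+163\Lambda$ and $Q(y)=1+|E(iy)|/Y$. Since $|E|\le N+|F|$,

$$
\int_0^\infty Q^{1/2}m\le\tfrac12\Big[1+\sqrt{N/Y}+\sqrt{163\Lambda/Y}\Big]\le\frac{1+\sqrt2}2 .
$$

Let $\nu(y)=2/[\pi(1+y^2)]$, a probability density on $(0,\infty)$. The elementary integral $\int\nu\ln(y^2+\zeta^2)=2\ln(1+\zeta)$, used at $\zeta=0,1,e^{\pm i\pi/4}$, gives $\int\nu\ln(\nu/m)=\ln[(1+\sqrt2)^2/2]$. By Jensen's inequality,

$$
\int\nu\ln Q\le2\ln\int Q^{1/2}m+2\int\nu\ln\frac\nu m\le2\ln\frac{(1+\sqrt2)^3}{4}<\ln13 .
$$

Finally, apply the subharmonicity of $\ln|E|$ in the strip $0\le\mathrm{Re}\,w\le T$. Seen from $w=1$, the right edge has harmonic measure $1/T$. On the left edge, $|E|\le YQ$ and the harmonic measure is dominated by that of the right half plane. As $|E(-iy)|=|E(iy)|$, the latter folds to $\nu$. Hence

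$$
\ln|E(1)|\le\frac1T\ln N+\Big(1-\frac1T\Big)\ln Y+\ln13 .
$$

Together with Eq. (12) and $N\le Y$, this proves Eq. (4).

**Two balls.** Centre $A$ at the origin and take $d=D$. Now $s$ is supported in $|\mathbf x|\le2a$, and $z_0=-2a$. The poles of $K_w$ are at $w_\pm=-z\pm\sqrt{t^2-\rho^2}$. They have two useful properties:

- each is either real or of modulus at most $|\mathbf x|$;
- in either case $|w_\pm|\le|\mathbf x|+|t|$.

By the first property, $F$ and $E=F-F_{\rm pr}$ are analytic for $\mathrm{Im}\,w>0$, $|w|>2a$. By Eq. (11), $E$ continues across the half line $w>2a$ and is real on it. Reflecting $s$ in $z$ turns $F(w)$ into $-\overline{F(-\bar w)}$ and acts on $F_{\rm pr}$ in the same way. So $E$ is also real and analytic on $w<-2a$. By Schwarz reflection, $E$ is analytic on the whole region $|w|>2a$, and it suffices to estimate it in the upper half plane.

Let $0<\epsilon\le1/2$, $r_1=2a+\epsilon$ and $r_2=2a+T+3\epsilon$. For $w=r_1e^{i\varphi}$, both poles are at distance at least $\epsilon\sin\varphi$ from $w$. The function $\tilde E(w)=(1-r_1^2/w^2)^2E(w)$ carries an extra factor of modulus $4\sin^2\varphi$ on this circle. Eqs. (8) and (12) therefore give

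$$
|\tilde E(w)|\le C\epsilon^{-2}(N+\Lambda),\qquad|w|=r_1. \tag{15}
$$

For the outer circle, let $v_{\rm ret}$ and $v_{\rm adv}$ be the retarded and advanced solutions of $\Box v=s$, with $\Box=\partial_t^2-\nabla^2$. Their difference $u=v_{\rm ret}-v_{\rm adv}$ is a free wave. Its mode expansion gives $|u|\le2\int d\mu\,|\hat s|\le N/2\pi$, and it is supported in $|\mathbf x|\le2a+T+|t|$.

Let $\chi(t)$ rise smoothly from $0$ to $1$ over $[-\epsilon,\epsilon]$, with $|\chi'|\le C/\epsilon$ and $|\chi''|\le C/\epsilon^2$. The function

$$
h=(1-\chi)v_{\rm ret}+\chi v_{\rm adv}=v_{\rm ret}-\chi u
$$

is supported in the double cone $|\mathbf x|+|t|\le r_2-\epsilon$. For $|w|=r_2$, the second property of the poles shows that $K_w$ is a smooth solution of the wave equation near this set, with $|K_w|\le\epsilon^{-2}$ on it. Thus $\int K_w\Box h=0$, which is

$$
\int sK_w=\int(\chi''u+2\chi'\partial_tu)K_w=-\int u\,(\chi''K_w+2\chi'\partial_tK_w).
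$$

The last integrand is supported in a volume at most $C\epsilon$, on which $|\partial_tK_w|=2|t||K_w|^2\le2\epsilon^{-3}$. We conclude that

$$
|\tilde E(w)|\le C\epsilon^{-3}N,\qquad|w|=r_2. \tag{16}
$$

The factor $(1-r_1^2/D^2)^2$ is bounded below. Hadamard's three-circles theorem then gives

$$
|E(D)|\le C\epsilon^{-3}N^{\beta_\epsilon}(N+\Lambda)^{1-\beta_\epsilon},\qquad
\beta_\epsilon=\frac{\ln(D/r_1)}{\ln(r_2/r_1)}\ge\beta-C\epsilon .
$$

Choose $\epsilon=1/[2\ln(e+\Lambda/N)]$. Replacing $\beta_\epsilon$ by $\beta$ then costs only a constant factor, and Eq. (5) follows from Eq. (12).

For the lower bound in Eq. (6) we may assume $N\le\Lambda$. Estimating $\ln^3(e+\Lambda/N)\le C(\Lambda/N)^{\beta/2}$ in Eq. (5) first gives $N/\Lambda\ge C^{-1}\Lambda^{-2/\beta}$. The logarithm is therefore at most $C\ln\Lambda$. A second use of Eq. (5) gives the stated bound on $N$, and hence on $\max(N_A,N_B)$.

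### D. An almost unitary protocol: the technical challenge

We must now attain the exponent with conserved sources of positive energy. The idea is that a laboratory of radius $a$, operating for a time $T$, can imitate an instantaneous source on a sphere of radius $a+T/2$. Qualitatively this is the content of Borchers' timelike tube theorem [14]. What we need is its cost in mass.

Let $\ell$ be a large integer, and put $\epsilon=1/\ell$, $b=a-\epsilon$ and $R=b+T/2-\epsilon$. Let $\psi_0$ and $\psi_1$ solve

$$
\psi''=\big[\ell(\ell+1)/r^2-\omega^2\big]\psi ,
$$

with data $(\psi,\psi')=(1,0)$ and $(0,1)$, respectively, at $r=b$. They are entire and even in $\omega$, real for real $\omega$, and satisfy

$$
\psi(r)=\psi(b)\cos\omega(r-b)+\psi'(b)\frac{\sin\omega(r-b)}\omega+\int_b^r\frac{\sin\omega(r-r')}\omega\,\frac{\ell(\ell+1)}{r'^2}\,\psi(r')\,dr' .
$$

For $x\ge0$ we have $|\cos\omega x|\le e^{|\mathrm{Im}\,\omega|x}$ and $|\sin(\omega x)/\omega|\le xe^{|\mathrm{Im}\,\omega|x}$. Each term of the iterated series is therefore at most $e^{|\mathrm{Im}\,\omega|(r-b)}$ times its value at $\omega=0$. At $\omega=0$ both solutions are nonnegative, and $\psi_0+(\ell+1)\psi_1/b=(r/b)^{\ell+1}$. Thus

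$$
|\psi_{0,1}(\omega,R)|\le C\,(R/b)^\ell\,e^{|\mathrm{Im}\,\omega|(R-b)}. \tag{17}
$$

By the Paley-Wiener-Schwartz theorem, $\psi_{0,1}(\omega,R)$ are the Fourier transforms of real distributions $\gamma_{0,1}(t)$ supported in $|t|\le R-b$. With $r=|\mathbf x|$ and $P_\ell$ the Legendre polynomial, define

$$
S(t,\mathbf x)=\frac{P_\ell(z/r)}r\,\big[\gamma_0(t)\,\delta(r-b)-\gamma_1(t)\,\delta'(r-b)\big].
$$

The function $rj_\ell(\omega r)$ solves the radial equation, so its value at $R$ is $\psi_0(\omega,R)$ times its value at $b$, plus $\psi_1(\omega,R)$ times its derivative at $b$. The plane-wave expansion, continued analytically in $\mathbf k$, now gives

$$
\hat S(\omega,\mathbf k)=4\pi i^\ell R\;j_\ell(\omega R)\,P_\ell(k_z/\omega) \tag{18}
$$

for real $\omega$ and all real or complex $\mathbf k$ with $\mathbf k\cdot\mathbf k=\omega^2$. For arbitrary real $p$, Eq. (17) gives $|\hat S(p)|\le C(R/b)^\ell(1+|\mathbf k|)$.

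To smooth the source, let $J$ be the product of an even bump in $|t|<1$ and a radial bump in $r<1$, both smooth, nonnegative and of unit integral. Define $f$ by $\hat f(p)=\hat S(p)\hat J(\epsilon p)$. It is real, smooth and supported in $r<a$, $|t|<T/2$. For an amplitude $\lambda>0$, take the nonzero components of $\tau_A$ to be

$$
\tau_A^{00}=\lambda\,\partial_z^2f,\qquad\tau_A^{0z}=\tau_A^{z0}=-\lambda\,\partial_t\partial_zf,\qquad\tau_A^{zz}=\lambda\,\partial_t^2f. \tag{19}
$$

This tensor is identically conserved. Let $\tau_B$ be its mirror image in the plane $z=D/2$.

For $\Theta_X$ take uniform static dust filling the ball, of density $2\sup\|\tau_A\|$. For null vectors $v=(1,\mathbf n)$ and $v'=(1,\mathbf n')$ we have $|\tau_X(v,v')|\le2\|\tau_X\|$. The total tensor is thus nonnegative on all such pairs, which is the dominant energy condition. Both branches have the same energy $M_\ell$, since $\int\tau_X^{00}\,d^3x=0$.

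Eq. (19) says that $\hat\tau_A^{\mu\nu}=-\lambda n^\mu n^\nu\hat f$, where $n=(k_z,0,0,\omega)$ and $n^2=q^2$ on the cone. So $N_A=N_B=4\pi G\lambda^2\int d\mu\,q^4|\hat f|^2$. On the real cone, $|j_\ell|\le1$ and $|P_\ell|\le1$ in Eq. (18), and $\hat J$ cuts off momenta at order $\ell$. The same cutoff bounds the second derivatives of $f$ through Fourier inversion. Since $\epsilon=1/\ell$, replacing $b$ by $a$ and $R$ by $a+T/2$ changes their $\ell$-th powers only by bounded factors. We obtain

$$
N_A=N_B\le CG\lambda^2\ell^6,\qquad M_\ell\le C\lambda\,\ell^7\Big(\frac{2a+T}{2a}\Big)^{\ell}. \tag{20}
$$

To bound the phase from below we use reflection positivity. Mirror symmetry gives $\hat s(\omega,\mathbf q,i\kappa)=G\lambda^2q^4|\hat f(\omega,\mathbf q,-i\kappa)|^2\ge0$. With axial symmetry, Eq. (11) becomes

$$
E(D)=\frac{G\lambda^2}{2\pi}\int_{-\infty}^\infty d\omega\int_0^\infty d\kappa\;q^4\,|\hat f(\omega,\mathbf q,-i\kappa)|^2e^{-\kappa D},\qquad q^2=\omega^2+\kappa^2 .
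$$

Keep only $|\omega|\le1/R$. For large $\ell$, three estimates hold in this range.

- The factor $\hat J(\epsilon p)$ is at least $1/4$. On the cone it is an average of $\cos(\epsilon\omega t)$ times an average of $\sin(\epsilon\omega r)/(\epsilon\omega r)$, with $|t|,r<1$.
- Poisson's integral gives $|j_\ell(\omega R)|\ge\frac12|\omega R|^\ell/(2\ell+1)!!$.
- The zeros of $P_\ell$ are real, so $|\omega^\ell P_\ell(-i\kappa/\omega)|\ge\kappa^\ell(2\ell-1)!!/\ell!$.

Together they give $|\hat f|\ge C^{-1}(R\kappa)^\ell/(\ell\cdot\ell!)$. Using $q\ge\kappa$ and $\binom{2\ell}{\ell}\ge4^\ell/(2\sqrt\ell)$,

$$
E(D)\ge C^{-1}G\lambda^2\,\frac{R^{2\ell}\,(2\ell+4)!}{\ell^2\,(\ell!)^2\,D^{2\ell+5}}\ge C^{-1}G\lambda^2\Big(\frac{2a+T}D\Big)^{2\ell}. \tag{21}
$$

The condition $T>g$ is the same as $2a+T>D$. For large $\ell$, Eq. (21) therefore dominates the bound on $N$ in Eq. (20), and Eq. (12) gives $\Phi\ge E(D)/2$. Choose $\lambda$ to produce the prescribed phase, reversing the sign of $\tau_B$ if that phase is negative. Then

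$$
N_A=N_B\le C|\Phi|\,\ell^6\Big(\frac D{2a+T}\Big)^{2\ell},\qquad GM_\ell^2\le C|\Phi|\,\ell^{14}\Big(\frac D{2a}\Big)^{2\ell}. \tag{22}
$$

Given a large $M$, take the largest $\ell$ for which the second bound guarantees $M_\ell\le M$. Then $\ell\le C\ln\Lambda$ and $(D/2a)^{2\ell}\ge C^{-1}\Lambda\ell^{-14}$. Since $(2a+T)/D=(D/2a)^\alpha$, the first bound gives the upper estimate in Eq. (6). This completes the proof of Theorem 2.

Finally, $\beta\to g/T$ as $a\to\infty$. Given any $\beta'\in(g/T,1]$, choose $a$ so large that $\beta<\beta'$. Along the protocols just constructed, $\Phi$ is fixed while

$$
N^{\beta'}(N+\Lambda)^{1-\beta'}\le\Lambda^{1-\beta'/\beta+o(1)}\to0 .
$$

No inequality of the form (4) can hold with exponent $\beta'$. This completes the proof of Theorem 1. ∎

## III. An experimental perspective

### A. The Bose-Marletto-Vedral experiment and the light-crossing time

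Within this model, the first conclusion of [2] is now a theorem. Eq. (4) excludes an exactly unitary entangling gate for every arrangement of masses, stresses and recoiling equipment. For $N\le\Lambda$ it gives the explicit floor

$$
N\ge\frac{|\Phi|}{14}\left(\frac{|\Phi|}{2296\,\Lambda}\right)^{cT/g-1},\qquad\Lambda=\frac{M_AM_B}{m_P^2}\Big(\frac{cT}g\Big)^2 .
$$

The second conclusion, that the decoherence must be comparable to the phase, fails in this model, and not only for slow protocols. If two laboratories have interior points less than $cT$ apart, they contain two balls with $\alpha>0$. Their least decoherence then falls as a power of the mass. If they are at least $cT$ apart, there is no phase at all. The light-crossing time is thus the exact threshold for an arbitrarily good gate.

For example, take balls of diameter $g$ and $cT=3g$. Then $\alpha=1$, and the least decoherence is $(m_P/M)^2$ up to logarithms. Eq. (22) shows how the additional mass is used. It supports multipoles of order $\ell\sim\ln(M/m_P)$, whose interaction exceeds their radiation by a factor exponential in $\ell$.

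### B. The apparatus and the limits of the model

The mass enters the lower bounds only through the second inequality of Eq. (8). For an electromagnetic gate, the corresponding quantity would be the total absolute current, which is a parameter independent of the mass. In gravity it is the mass, and the mass is limited by the size of the laboratory. If we require $GM/c^2\le\eta a$ with $\eta\ll1$, Eq. (6) gives a floor of order $(\ell_P/\eta a)^{2\alpha}$, up to logarithms, where $\ell_P$ is the Planck length. This is a quantitative form of Bronstein's obstruction. It is far too small to affect proposed tabletop experiments.

The theorems concern linearized gravity, an initial vacuum, and prescribed classical histories in each branch. Rescaling all lengths upward at fixed $M$ leaves $\Phi$ and $N$ unchanged while sending $GM/ac^2$ to zero, and this is the regime the model is meant to describe. We have not estimated nonlinear corrections.

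We have also not modelled quantum fluctuations of the apparatus about its branch history, which are part of the concern in [3] and are studied in [9,15]. Any further record of the branch multiplies the coherence by an overlap of modulus at most one, so it cannot evade the lower bounds. The upper bound, on the other hand, assumes that no such record remains. It shows what conservation and positivity of energy allow, and does not specify a material that realizes Eq. (19).

## IV. Conclusion

In linearized quantum gravity, the equivalence principle and positivity of energy do impose a minimal decoherence on every gravitational entangling gate. For laboratories of any shape it obeys Eq. (4), whose exponent is optimal. For two balls it is given by Eq. (1). The obstruction to unitarity is therefore real, but it decreases as a power of $m_P/M$ as soon as light can cross the gap. A BMV phase observed with almost perfect visibility would be consistent with a theory in which the apparatus recoils and gravitates. The exact logarithmic factors in Eq. (6), and the exponent for other fixed shapes, remain open.

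## References

[1] M. Bronstein, Phys. Z. Sowjetunion **9**, 140 (1936); translated in Gen. Relativ. Gravit. **44**, 267 (2012).

[2] G. Torrieri, *What is "quantum" about quantum gravity?*, arXiv:2405.08192.

[3] G. Torrieri, arXiv:2210.08586.

[4] S. Bose et al., Phys. Rev. Lett. **119**, 240401 (2017); C. Marletto and V. Vedral, Phys. Rev. Lett. **119**, 240402 (2017).

[5] M. Christodoulou et al., Phys. Rev. Lett. **130**, 100202 (2023).

[6] N. Mitrakos, M. Papageorgiou, T. R. Perche and M. Christodoulou, arXiv:2601.03214.

[7] H. Matsui, arXiv:2607.20867.

[8] A. Belenchia et al., Phys. Rev. D **98**, 126009 (2018); D. L. Danielson, G. Satishchandran and R. M. Wald, arXiv:2112.10798.

[9] L. C. Céleri, D. O. Soares-Pinto and D. A. Turolla Vanzella, arXiv:2607.08819.

[10] Y. Sugiyama, A. Matsumura and K. Yamamoto, arXiv:2206.02506 and arXiv:2308.03093; Y. Hidaka, S. Iso and K. Shimada, arXiv:2211.09441.

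[11] F. G. Friedlander, Proc. London Math. Soc. **27**, 551 (1973); A. J. Devaney and E. Wolf, Phys. Rev. D **8**, 1044 (1973).

[12] V. Isakov, arXiv:1312.7596; L. Rondi and M. Sini, arXiv:1401.4081.

[13] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), Chapter 3.

[14] H.-J. Borchers, Nuovo Cimento **19**, 787 (1961).

[15] F. Gunnink, A. Mazumdar, M. Schut and M. Toroš, Class. Quantum Grav. **40**, 235006 (2023).
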